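# BI-LIPSCHITZ UNIFORMIZATION OF JOHN SURFACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a necessary and sufficient condition for a bounded John length space to be bi-Lipschitz equivalent to a domain in the 2-sphere: it must be a planar surface with quadratic area growth whose quasihyperbolic metric has bounded geometry. It follows that every bounded plane John domain, with its inner metric, embeds in the plane by a bi-Lipschitz map, quantitatively. Moreover, the bounded Gromov hyperbolic John domains in the plane are exactly those whose inner metric is bi-Lipschitz equivalent to a bounded uniform plane domain. We also solve the quasiconformal Jacobian problem for John densities and characterize the conformal images of John domains. The main tool is an embedding theorem for plane graphs with disjoint cycles.

*2020 Mathematics Subject Classification.* Primary: 30L10, 30C65; Secondary: 30L05, 30F45.

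*Key words and phrases.* John spaces, bi-Lipschitz parametrization, quasihyperbolic metric, Gromov hyperbolic domains, uniform domains.

## 1. Introduction and Main Results

This paper concerns the problem of recognizing plane John domains from their intrinsic geometry. As in [25], a metric space $(X,d)$ is *minimally nice* if it is locally compact, incomplete and rectifiably connected, and its length metric induces its topology. We write $d(x)$ for the distance from $x$ to the metric boundary and $k$ for the quasihyperbolic metric, whose length element is $ds/d(x)$.

We call $X$ *$a$-John* if it has a center $x_0$ to which every $x\in X$ is joined by a curve $\gamma$ with
$$\ell(\gamma[x,z])\le a\,d(z)\quad\text{for all } z\in\gamma .$$
Thus all our John spaces are bounded. We call $X$ *Gromov hyperbolic* if $(X,k)$ is.

Zhou and Ponnusamy [25] proved that quasihyperbolic geodesics in Gromov hyperbolic John spaces are double cone arcs, as they are in uniform spaces [3]. In the plane there are also uniformization theorems. Karafyllia and Ntalampekos [17] proved the conjecture of Bonk, Heinonen and Koskela that Gromov hyperbolic domains are conformal images of uniform circle domains. They also showed that inner uniform domains are quasisymmetrically equivalent to such domains in the inner diameter metric. Every John domain is conformally equivalent to a circle domain as well, but this circle domain need not be John [18]. For quasisymmetric uniformization of abstract surfaces, see [6, 22].

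Bi-Lipschitz uniformization is much more restrictive. Laakso [20] constructed an Ahlfors regular quasisymmetric plane which has no bi-Lipschitz embedding in any Euclidean space; see also [2, 5]. The classical positive results, such as [8, 24], assume integral bounds on curvature. We show that for John surfaces the evident necessary conditions are sufficient. One of these conditions is the following.

**Definition 1.1.** An *equilateral surface* is a connected surface without boundary, triangulated by unit equilateral triangles and equipped with the resulting length metric. A minimally nice space $X$ has *$b$-bounded quasihyperbolic geometry* if $(X,k)$ is $b$-bi-Lipschitz equivalent to an equilateral surface with at most $b$ triangles at each vertex.

Every proper subdomain of $\mathbb R^2$ or of the unit sphere $\mathbb S^2$ has this property; see Section 2.

**Theorem 1.2.** *Let $X$ be a minimally nice $a$-John length space of diameter $1$. Then $X$ is $L$-bi-Lipschitz equivalent to a domain in $\mathbb S^2$, with the spherical distance, if and only if*

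1. *$X$ is homeomorphic to a plane domain;*
2. *$X$ has $b$-bounded quasihyperbolic geometry;*
3. *$\mathcal H^2(B(x,r))\le br^2$ for all $x\in X$ and $r>0$.*

*The constants $L$ and $b$ depend only on each other and on $a$.*

The surface may have uncountably many boundary components, and it need not be Gromov hyperbolic or linearly locally connected. The image is automatically a quasiconvex John domain. The dependence on $a$ cannot be removed; see Remark 3.8.

For plane domains, conditions (1)–(3) hold for the inner length metric, and the image can be taken in the plane.

**Theorem 1.3.** *Every $a$-John domain $D\subset\mathbb R^2$, equipped with its inner length metric, is $L$-bi-Lipschitz equivalent to a domain in $\mathbb R^2$ with the Euclidean distance, where $L=L(a)$.*

In other words, all slits and inward cusps of a John domain can be opened simultaneously, with bounded distortion of length. This identifies the plane domains in the class studied in [25].

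**Corollary 1.4.** *A bounded plane domain is Gromov hyperbolic and John if and only if, with its inner length metric, it is bi-Lipschitz equivalent to a uniform plane domain. The statement is quantitative.*

Thus the quasisymmetric equivalence with a uniform domain obtained in [17] can be improved to a bi-Lipschitz one. The target can no longer be a circle domain, as the snowflake domain shows.

The quasiconformal Jacobian problem asks which weights are comparable to Jacobians of quasiconformal maps [5]. We solve it for a class of conformal densities in the sense of [7]. Let $D\subsetneq\mathbb C$ be a domain, let $\rho>0$ be continuous on $D$, and let $d_\rho$ be the length metric of $\rho|dz|$. We call $\rho$ a *John density* if there are $b\ge1$ and $x_0\in D$ such that:

- $1/b\le\rho(y)/\rho(x)\le b$ whenever $|x-y|\le d(x)/2$;
- $\int_B\rho^2\le br^2$ for every $d_\rho$-ball $B$ of radius $r$;
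- every $x\in D$ is joined to $x_0$ by a curve $\gamma$ with $\ell_\rho(\gamma[x,z])\le b\rho(z)d(z)$ for all $z\in\gamma$.

**Corollary 1.5.** *For every John density $\rho$ on $D$ there is a quasiconformal embedding $f:D\to\mathbb S^2$ which is bi-Lipschitz for $d_\rho$. In particular, its Jacobian is comparable to $\rho^2$ almost everywhere.*

*Moreover, $D$ is conformally equivalent to a John domain in $\mathbb S^2$ if and only if it carries a John density. In that case the John domain can be chosen to have bounded turning.*

To prove Theorem 1.2, we exhaust $X$ by polyhedral surfaces and cut each of them open to a John disk. The cuts and the boundary circles form a graph with disjoint cycles. The main step, Theorem 3.1, embeds this graph in the plane while preserving its faces. We then extend the embedding over the disk.

The closest earlier work on the graph problem is that of Herron and Meyer [14], who embedded bounded turning circles of Assouad dimension less than two in the plane; see also [15]. Kinneberg [19] asked the analogous question for trees, which embed in higher dimensional spaces by [11]. Subdividing trees into tiles is an idea of Bonk and Meyer [9]. Extension theorems over John disks go back to [13]; see also [16]. Our extension step also uses the observation in [25, Lemma 3.1] that cone arcs are quasihyperbolic quasigeodesics.

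Section 2 fixes notation and lists the known results that we use. Theorems 1.2 and 1.3 are proved in Section 3, and Corollaries 1.4 and 1.5 in Section 4.

## 2. Preliminaries

We write $u\lesssim v$ if $u\le Cv$ with $C$ depending only on the constants in the hypotheses, and $u\approx v$ if $u\lesssim v\lesssim u$. We identify $\mathbb S^2$ with $\widehat{\mathbb C}$.

A space has *$a$-bounded turning* if any two points $x,y$ lie in a continuum of diameter at most $a\,d(x,y)$. It is *$(A,q)$-homogeneous* if, for $0<r\le R$, each set of diameter at most $R$ contains at most $A(R/r)^q$ points with mutual distances at least $r$.

A *double cone arc* from $x$ to $y$ is an arc $\gamma$ with $\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\lesssim d(z)$ for all $z\in\gamma$. A domain is *uniform* if any $x,y$ are joined by such an arc of length $\lesssim d(x,y)$.

To see that a proper plane domain has bounded quasihyperbolic geometry, take its dyadic Whitney squares. Join the center of each square to all vertices of squares lying on its boundary. The resulting triangles have finitely many shapes, and their diameters are comparable to their distances from the boundary. For spherical domains, use dyadic squares on the surface of a cube. The constants are absolute.

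For an arc $I\subset\partial\mathbb D$ with midpoint $\zeta_I$, put $z_I=(1-|I|/2\pi)\zeta_I$. We use the following standard facts, all of which are quantitative.

**(F1)** A quasigeodesic in the hyperbolic plane is within bounded Hausdorff distance of the geodesic with the same endpoints [10, III.H.1.7].

**(F2)** Let $E\subset\overline{\mathbb D}$ be a continuum of bounded turning with $\operatorname{diam}E\approx1$ and connected complement. Then $\widehat{\mathbb C}\setminus E$ is a John domain with center $\infty$ [23, Theorem 4.5].

**(F3)** Let $Y$ be Ahlfors $2$-regular. Suppose that $E\subset Y$ is porous, that is, each ball of radius $r\le\operatorname{diam}Y$ contains a ball of radius $\approx r$ missing $E$. Then $E$ is $(A,q)$-homogeneous with $q<2$ [4, Lemma 3.12].

**(F4)** A quasisymmetric homeomorphism $h$ of $\partial\mathbb D$ extends to a homeomorphism $H$ of $\overline{\mathbb D}$ which is bi-Lipschitz in the hyperbolic metric [12]. The hyperbolic distance from $H(z_I)$ to $z_{h(I)}$ is then bounded.

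**(F5)** Suppose that a conformal metric gives area $\lesssim t^2$ to $B(y,t)$ for $r\le t\le R$, where $R\ge 2r$. Then the curves which meet both $\overline B(y,r)$ and the complement of $B(y,R)$ have modulus $\lesssim1/\log(R/r)$. This follows by testing with $1/\operatorname{dist}(\cdot,y)$.

**(F6)** A Jordan curve $Z\subset\mathbb S^2$ of bounded turning is a quasicircle. Hence each of its sides contains a disk of radius $\approx\operatorname{diam}Z$.

## 3. Proofs of Main results

### 3.1. Cutting a cactus.

A *cactus* is a finite connected graph $K\subset\mathbb S^2$, with at least one edge and a distinguished face $Q$, which has the following two properties. Its cycles are pairwise disjoint. The side of each cycle not containing $Q$ is a face, which we call a *hole*.

The aim of this subsection and the next is the following result.

**Theorem 3.1.** *Let $K$ be a cactus, and let $d$ be a metric inducing its topology. Suppose that $(K,d)$ has $a$-bounded turning and is $(A,q)$-homogeneous with $q<2$. Then there is an orientation-preserving homeomorphism $G:\mathbb S^2\to\widehat{\mathbb C}$ with $\infty\in G(Q)$ and*
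$$|G(x)-G(y)|\approx d(x,y)\quad\text{for } x,y\in K.$$
*The constants depend only on $a$, $A$ and $q$.*

Replace $d(x,y)$ by the least diameter of an arc joining $x$ and $y$. This is a bi-Lipschitz change, after which any $x,y$ are joined by a *minimal arc*, of diameter $d(x,y)$. In particular, closed balls are connected.

Let $E\subset K$ be a continuum. The boundary points of a component of $K\setminus E$ are its *feet*. A component has at most two feet, since three would produce two intersecting cycles.

If $Z$ is a cycle, each component of $K\setminus Z$ has one foot. Collapsing these components to their feet defines a retraction $\pi_Z:K\to Z$. For a continuum $E$, the set $\pi_Z(E)$ is either $E\cap Z$ or a single point. Applying this to minimal arcs shows that $\pi_Z$ is $1$-Lipschitz.

**Lemma 3.2.** *There is an integer $N=N(A)$ with the following properties.*

1. *If $E$ is a continuum with $\operatorname{diam}E\le R$, then the components of $K\setminus E$ of diameter at least $R/4$ have at most $N$ feet in total.*
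2. *If $\tau\le r$, a set of diameter at most $r$ contains at most $NA(16r/\tau)^q$ pairwise disjoint continua of diameter at least $\tau/4$.*

*Proof.* (1) Each such component is connected and has at most two feet. So it contains a point at distance exactly $R/20$ from its set of feet. An arc between two of these points passes through a foot, so the points are $R/20$-separated. They lie in a set of diameter at most $2R$. Hence any $N\ge3200A$ will do.

(2) Cover the set by $A(16r/\tau)^q$ closed balls $E$ of radius $\tau/16$. A continuum of diameter at least $\tau/4$ which meets $E$ contains a foot of a component of $K\setminus E$ of diameter at least $\tau/16$. By (1) with $R=\tau/4$, each ball meets at most $N$ of the continua. $\square$

A *piece* is a nondegenerate continuum $B\subset K$ whose boundary points in $K$, called its *ports*, are not vertices. A *neck* is a piece with exactly two ports.

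We shall stretch certain necks by a large factor, and necks lying along a cycle by a still larger one. To keep track of this, we use a constant $\Theta\ge1$, chosen in Subsection 3.2. Put
$$d^*(x,y)=\max\Big\{d(x,y),\ \Theta\max_Z d(\pi_Zx,\pi_Zy)\Big\}.$$
This is a metric. Also put $\omega(x,y)=\Theta d(x,y)$ if $x,y$ lie on a common cycle, and $\omega(x,y)=d(x,y)$ otherwise. Then
$$d\le\omega\le d^*\le\Theta d .$$

**Lemma 3.3.** *Let $p,p'$ be distinct ports of a piece $B$, joined by an arc $\gamma\subset B$, and let $m\geq1$. Suppose that either $p,p'$ lie on a common cycle, or $\operatorname{diam}(\gamma\cap Z)<d(p,p')/(4m)$ for every cycle $Z$. Then there are consecutive points $p=p_0,\dots,p_m=p'$ of $\gamma$ which cut $B$ into a chain of $m$ pieces, and numbers $t_i\in[\frac1{2m},\frac3{2m}]$ with sum $1$, such that*
$$\omega(p_{i-1},p_i)\ge t_i\,\omega(p,p').$$

*Proof.* For $0<i<m$, take the first point of $\gamma$ at distance $i\,d(p,p')/m$ from $p$. In the first case, move it slightly to a point $p_i$ which is not a vertex. Here $\gamma$ is the whole intersection of $B$ with the cycle, so $p_i$ separates $p$ from $p'$ in $B$.

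In the second case, move it forward along $\gamma$ to a point $p_i$ which is not a vertex and lies on no cycle. This is possible because cycles are disjoint, and such a point separates $p$ from $p'$ in $K$.

In both cases the displacement can be kept below $d(p,p')/(4m)$, so the order is preserved. Put
$$t_i=\frac{d(p,p_i)-d(p,p_{i-1})}{d(p,p')}$$
and use the triangle inequality. $\square$

For $n\ge1$ put $c_n=1/(5(n+N+3))$.

**Lemma 3.4.** *Let $\Theta\ge2/c_n$ and $\sigma>0$. Let $B$ be a piece such that all components of $K\setminus B$ have diameter greater than $3\sigma$. Let $P\subset K$ have at most $n$ points and contain the ports of $B$. Suppose that $E,F\subset B$ are disjoint continua, possibly points, and that every arc in $B$ from $E$ to $F$ has $d^*$-diameter at least $\sigma$.*

*Then one can remove the interiors of one or two disjoint necks from $B$ so that two disjoint pieces remain, containing $E$ and $F$ respectively. Each neck has a port in each of these pieces, and:*

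1. *each neck has diameter at most $3\sigma$, and its ports $p,p'$ satisfy $\omega(p,p')\ge c_n\sigma$;*
2. *either $p,p'$ lie on a common cycle, or they are joined in the neck by an arc which meets every cycle in a set of diameter less than $\sigma/\Theta$;*
3. *the new ports have $d^*$-distance at least $c_n\sigma$ from $P$ and from each other.*

*Proof.* Suppose that $\pi_Z(E)$ and $\pi_Z(F)$ are disjoint. Of the two arcs of $Z$ between them, we call those contained in $B$ the *passages* of $Z$. There are one or two of them.

*Case 1: for some such $Z$, all passages have diameter at least $\sigma/\Theta$.* We place one neck on each passage, in turn. Choose a subarc $\alpha$ of the passage which starts at a point $y$ and ends on first reaching distance $\sigma/\Theta$ from $y$. Put $u(x)=\Theta d(y,\pi_Zx)$.

*Case 2: there is no such cycle.* Take an arc $\gamma\subset B$ from $E$ to $F$ which meets these sets only at its ends. Each nondegenerate intersection $\gamma\cap Z$ is a passage. After exchanging passages, we may assume that $\operatorname{diam}(\gamma\cap Z)<\sigma/\Theta$ for all $Z$. The hypothesis then gives $\operatorname{diam}\gamma\ge\sigma$. Choose a subarc $\alpha\subset\gamma$ which starts at a point $y$ and ends on first reaching distance $\sigma$ from $y$. Put $u(x)=d(y,x)$.

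In both cases $u$ is $1$-Lipschitz for $d^*$, $u(\alpha)=[0,\sigma]$ and $\operatorname{diam}\alpha\le2\sigma$. Consider the following points: those of $P$, the ports of the first neck if it has already been chosen, and the feet of the components of $K\setminus\alpha$ of diameter at least $\sigma/2$. By Lemma 3.2 there are at most $n+N+2$ of them. So some open interval of length $5c_n\sigma$ in $[0,\sigma]$ contains none of their $u$-values.

Take a subarc of $\alpha$ which crosses the middle three fifths of this interval without leaving them. Shorten it so that its ends are not vertices and, in Case 2, lie on no cycle. Since $\sigma/\Theta\le c_n\sigma/2$, the resulting arc $\beta$ has ends $p,p'$ with $|u(p)-u(p')|\ge c_n\sigma$.

Let $W$ be the closure of the component of $K\setminus\{p,p'\}$ containing the interior of $\beta$. It is a neck, and in Case 1 it equals $\pi_Z^{-1}(\beta)$. It consists of $\beta$ and of components of $K\setminus\alpha$ with feet in $\beta$. These have diameter less than $\sigma/2$, so $\operatorname{diam}W\le3\sigma$. This gives (1)–(3).

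The components of $K\setminus B$ avoid $p,p'$ and are too large to lie in $W$. Hence $W\subset B$, and $W$ contains no port of $B$. In Case 1, projection to $Z$ shows that the necks miss $E\cup F$ and separate $E$ from $F$ in $B$. In Case 2, the sets $E,F$ avoid $p,p'$ and contain the ends of $\gamma$, which lie on opposite sides of $W$. In either case exactly two pieces remain. $\square$

### 3.2. Embedding a cactus in the plane.

We subdivide $K$ repeatedly and put each part into a lens. Because $q<2$, there is room to put the parts into disjoint lenses. The necks can then be stretched to connect these lenses in any pattern. The difficulty is to prevent the stretching from accumulating. For this reason a stretched neck will be kept straight until its ends are far apart, in the metric $d^*$, relative to the current scale.

**Lenses and constants.** Let $\Lambda$ be the intersection of two closed disks of equal radius whose boundaries cross at $\pm1/2$, with interior angle $\pi/3$. The points $\pm1/2$ are its *tips*, and the segment between them is its *axis*. Fix $N$ *marked points* on each of its two open sides. A *lens* of size $r$ is a similar copy of $\Lambda$ of diameter $r$.

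Put $c=c_{5N}$. For a small $\lambda\le c^2/6$ such that $\nu=1/(2\lambda)$ is an integer, put
$$n_0=N+\lceil NA(16/\lambda)^q\rceil,\qquad n=N+4n_0 .$$
We use four kinds of lenses inside $\Lambda$:

- **(a)** a lens of size $\lambda$ with a tip at a marked point of $\Lambda$ and axis along the inner normal;
- **(b)** a lens of size $\lambda$ along the axis of $\Lambda$, sharing a tip with $\Lambda$;
- **(c)** instead of (b), a row of $\nu$ lenses of sizes $t_i\in[\lambda,3\lambda]$ whose axes partition the axis of $\Lambda$;
- **(d)** any of $n_0$ fixed disjoint lenses of size $\lambda$, lying in a fixed closed disk in the interior of $\Lambda$ which misses the axis.

Since $n_0=o(\lambda^{-2})$, we can fix $\lambda$ so that the lenses (d) exist. For small $\lambda$ the lenses are also disjoint, apart from consecutive tips in (c), and meet $\partial\Lambda$ only at the indicated points.

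A *pattern* is a selection of these lenses together with disjoint arcs in $\Lambda$ joining pairs of their marked points, such that the union is connected. The arcs must otherwise miss the lenses and $\partial\Lambda$. Up to a homeomorphism fixing $\partial\Lambda$ and the lenses, the arcs are determined by the pairing and by the choice of the outer face. So there are finitely many types of patterns.

Realize each type by smooth arcs perpendicular to the lenses at their ends. Inscribe a fine polygon in each arc, and replace each of its sides by the lens having that side as axis. The arcs become *chains* of lenses. Such a configuration persists under small changes of the $t_i$, and the $t_i$ range over a compact set. We therefore obtain $m_0\geq 1$ and $0<\kappa\le\lambda$, depending only on $A$ and $q$, such that every type has a realization with these properties:

- **(L1)** every chain has at most $m_0$ lenses, and all lenses have size between $\kappa$ and $1/2$;
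- **(L2)** disjoint lenses are at distance at least $\kappa$, and so is a tip or marked point of $\Lambda$ from any lens not containing it;
- **(L3)** two lenses which meet have a single common point $\zeta$, and $|x-y|\ge\kappa(|x-\zeta|+|y-\zeta|)$ for $x$ in one of them and $y$ in the other.

Property (L3) holds because lenses are convex and their tangent cones at $\zeta$ are separated by a definite angle. Finally put
$$\eta=\frac{c^2}{4m_0},\qquad \Theta=\frac{4}{c_n\lambda\eta},\qquad M=\frac{13}{c_n\kappa}.$$

**Tiles.** A *tile of scale $r$* is a piece $B$ with at most two distinguished ports, called *poles*, such that:

- **(T1)** $\operatorname{diam}B\le r$, $B$ has at most $N$ ports, and every component of $K\setminus B$ has diameter at least $\lambda r/4$;
- **(T2)** $d^*(p,p')\ge r/M$ for distinct ports $p,p'$ which are not both poles;
- **(T3)** $\omega(p,p')\ge\eta r/M$ for distinct poles $p,p'$.

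A *disk* for $B$ is a closed Jordan region $\Delta\subset\mathbb S^2$ such that $\Delta\cap K=B$ and $\partial\Delta\cap K$ is the set of ports. All our disks omit a fixed small open disk in $Q$. A *placement* of $B$ is an orientation-preserving homeomorphism of $\Delta$ onto a lens of size $r$ which takes poles to tips and the other ports to marked points.

**Lemma 3.5.** *Every placed tile $B$ of scale $r$ is a finite union of tiles, its children, with the following properties. Two children meet in at most one point, which is a port of both. Each port of $B$ lies in exactly one child. The placement of $B$ can be changed in the interior of its disk so that it restricts to placements of the children. After scaling by $1/r$, their lenses satisfy (L1)–(L3), and two of them meet exactly when the corresponding children do.*

*Proof.* Put $s=r/M$ and $\tau=\lambda r$. Call $B$ *taut* if it has two poles joined by an arc $\gamma\subset B$ of $d^*$-diameter less than $cs/2$. We cut $B$ into pieces joined by necks by applying Lemma 3.4 repeatedly. Each time, $P$ is the set of all ports then present.

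*Step 1: separating the old ports.* Suppose that two ports of $B$ lie in the same piece and are not the two poles of a taut tile. Take them as $E$ and $F$ and separate them. Use $\sigma=s$ if $B$ is taut, and $\sigma=cs/2$ otherwise. This is permitted by (T2) and the definition of tautness. There are fewer than $N$ such operations, so $|P|\le5N$ throughout.

*Step 2: making the pieces small.* A piece of diameter greater than $\tau$ contains an arc whose ends are more than $\tau$ apart. Let $E$ and $F$ be the subarcs running from these ends until they first reach distance $\tau/4$ from them. Separate $E$ and $F$ with $\sigma=s/c_n$.

Each operation increases the number of pieces of diameter at least $\tau/4$. By Lemma 3.2, the process stops with at most $n_0$ pieces, and $|P|\le n$ throughout.

We must check the hypothesis of Lemma 3.4 on complementary components. At every stage,

$$\text{each component of the complement of a piece or neck has diameter at least }\tau/4. \tag{3.1}$$

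Indeed, once a cut has been made, every piece has diameter at least $\tau/4$ or contains a port of $B$. The two ports of a neck always lie in different pieces. So a component as in (3.1) contains either a piece of diameter at least $\tau/4$ or a component of $K\setminus B$, and (T1) applies. Finally, $3\sigma\le3s/c_n<\kappa r/4\le\tau/4$.

By Lemma 3.4(3), the new ports have $d^*$-distance at least $c^2s/2$ from each other and from the old ports. If $B$ is taut, they also have $d^*$-distance at least $cs/2$ from $\gamma$. Hence $\gamma$ lies in a single piece.

*Step 3: the bodies.* If $B$ is taut, divide the piece containing $\gamma$ into $\nu$ parts by Lemma 3.3. The lemma applies: if the poles $p,p'$ are not on a common cycle, then (T3) gives
$$\operatorname{diam}(\gamma\cap Z)<s/\Theta<\eta s/(4\nu)\le d(p,p')/(4\nu).$$
Give the $i$th part the scale $t_ir$ and the poles $p_{i-1},p_i$. Then
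$$\omega(p_{i-1},p_i)\ge\eta t_ir/M,$$
so (T3) is inherited with no loss in the constant.

Give every other piece the scale $\tau$. If it contains a port of $B$, declare this port its only pole; otherwise it has no poles.

We call the pieces obtained in this step *bodies*. They have diameter at most $\tau$ and scale between $\tau$ and $3\tau$. Property (3.1) passes to the parts produced by Lemma 3.3, because each component of the complement of a part contains a component of the complement of the whole. By Lemma 3.2(1), each body has at most $N$ ports. So (T1) holds, and (T2) follows from $c^2s/2\ge3\lambda s$.

*Step 4: the layout.* Choose disks for the bodies and necks inside the disk $\Delta$ of $B$, meeting each other and $\partial\Delta$ only at ports. To do so, take thin regular neighborhoods pinched at the ports, and fill in the holes. This is possible because holes contain no points of $K$.

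Scale the lens of $B$ to $\Lambda$. Assign the row (c) to the parts of a taut piece. Assign a lens of kind (a) or (b) to each other body containing a port of $B$, and lenses of kind (d) to the remaining bodies. By the Schoenflies theorem, a homeomorphism $\Delta\to\Lambda$ with the given boundary values places the bodies on these lenses. Arcs through the necks now form a pattern. Take the chosen realization of its type.

Suppose that a neck with ports $p,p'$ corresponds to a chain of $m\le m_0$ lenses. Divide it into $m$ parts by Lemma 3.3. The lemma applies by Lemma 3.4(1),(2), since $\omega(p,p')\ge c^2s/2$ and $s/(c_n\Theta)<c^2s/(8m_0)$.

Declare both ports of each part to be poles, and let its scale $r'\in[\kappa r,r/2]$ be the size of its lens. Its diameter is less than $\kappa r$, and its poles satisfy
$$\omega\ge c^2s/(4m_0)=\eta s\ge\eta r'/M.$$
So it is a tile. Replace the disk of the neck by a chain of disks for its parts.

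The disks and the lenses now form configurations of the same type. A final application of the Schoenflies theorem gives the required homeomorphism. $\square$

**Proof of Theorem 3.1.** The whole of $K$ is a tile of scale $\operatorname{diam}K$. Start with a homeomorphism $G_0:\mathbb S^2\to\widehat{\mathbb C}$ which places it. Obtain $G_{j+1}$ from $G_j$ by applying Lemma 3.5 to all tiles of generation $j$. Scales are at least halved at each step, so $G_j$ converges uniformly to a map $G$. This map sends each tile into its lens and its ports to the prescribed points.

By (T2) and (T3),

$$\text{distinct ports of a tile of scale } r\text{ are at distance}\gtrsim r. \tag{3.2}$$

First let $z$ be a port of a tile and let $x\ne z$ be a point of that tile. Follow the children containing $z$ down to the last tile $B'$ which also contains $x$, and let $r'$ be its scale. A minimal arc from $x$ reaches $z$ either through the child containing $z$ or from outside $B'$. So it contains two ports of that child or two ports of $B'$. By (3.2), $d(x,z)\approx r'$. By (L2), $|G(x)-G(z)|\approx r'$. Thus

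$$|G(x)-G(z)|\approx d(x,z). \tag{3.3}$$

Now let $x\ne y$ be arbitrary. Take a tile $B$, of scale $r$, which contains both points and has no child containing both.

Suppose that $x$ and $y$ lie in children with a common port $z$. By (L3) and (3.3),
$$|G(x)-G(y)|\approx d(x,z)+d(z,y).$$
A minimal arc from $x$ to $y$ either passes through $z$, or contains two ports of $B$ or of one of its children. In both cases $d(x,y)\approx d(x,z)+d(z,y)$.

Otherwise $x$ and $y$ lie only in disjoint children. A minimal arc then contains two ports of $B$ or of one child. Hence $d(x,y)\approx r\approx|G(x)-G(y)|$, by (3.2) and (L2).

It remains to see that $G$ is a homeomorphism. Tiles of small scale contain no cycles. We may therefore choose the disks so thin that each point outside $K$ lies in no disk of generation $j$ for large $j$. At such a point $G=G_j$, and the value lies outside the lenses of generation $j$, which cover $G(K)$. Hence $G$ is a continuous injection of the sphere, and so a homeomorphism. It agrees with $G_0$ outside the first disk, so it preserves orientation and $\infty\in G(Q)$. $\square$

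### 3.3. Conformal parametrizations of John disks.

The next lemma is classical for plane domains. We need it for surfaces as well.

**Lemma 3.6.** *Let $Y$ be a length space and let $\varphi:\overline{\mathbb D}\to Y$ be continuous. Assume that $\varphi$ maps $\mathbb D$ homeomorphically onto an open set disjoint from $\varphi(\partial\mathbb D)$, on which the length element is $\rho(z)|dz|$ with $\rho$ continuous. Put $\delta(z)=\operatorname{dist}(\varphi(z),\varphi(\partial\mathbb D))$, and suppose that:*

1. *$\rho(z)(1-|z|)\approx\delta(z)$;*
2. *$\int_{\varphi^{-1}(B(y,r))}\rho^2\lesssim r^2$ for all $y$ and $r$;*
3. *each point of $\varphi(\mathbb D)$ is joined to $\varphi(0)$ by a curve in $\varphi(\mathbb D)$ whose length up to any of its points $\varphi(z)$ is $\lesssim\delta(z)$.*

*Then there is $\alpha>0$, depending only on the constants, such that*

$$\delta(z)\lesssim\Big(\frac{1-|z|}{1-|z'|}\Big)^{\alpha}\delta(z')\quad\text{for } z'\in[0,z], \tag{3.4}$$

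$$\ell(\varphi([z,\zeta]))\lesssim\delta(z)\quad\text{for }\zeta\in\partial\mathbb D,\ z\in[0,\zeta), \tag{3.5}$$

$$\operatorname{diam}\varphi(I)\approx\delta(z_I)\quad\text{for every arc } I\subset\partial\mathbb D. \tag{3.6}$$

*Proof.* By (1), $\log\delta$ is Lipschitz in the hyperbolic metric. Parametrize the curve in (3) from $\varphi(z)$ by arc length $t$. Along it, $\delta\approx\delta(z)+t$. Its hyperbolic length between times $t_1<t_2$ is therefore comparable to
$$\log\frac{\delta(z)+t_2}{\delta(z)+t_1}.$$
This is bounded by a linear function of the hyperbolic distance between the two points. So the curve is a quasigeodesic.

By (F1), the curve passes within bounded distance of $z'$. Hence the hyperbolic distance from $z$ to $z'$ is at most $C\log(\delta(z')/\delta(z))+C$. This is (3.4), and integration gives (3.5).

Two points of $I$ can be joined by radial segments and an arc of the circle $|z|=|z_I|$ of bounded hyperbolic length, lying within bounded hyperbolic distance of $z_I$. So (3.5) gives the upper bound in (3.6).

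For the lower bound, the curves joining $I$ to the hyperbolic unit disk about $z_I$ have modulus $\gtrsim1$. Their images start in $\varphi(I)$ and end at distance $\gtrsim\delta(z_I)$ from it. Now apply (F5). $\square$

### 3.4. John surfaces are bi-Lipschitz spherical domains.

On an equilateral surface we write $d_0$, $ds_0$ and $dA_0$ for distance, length and area. For a positive function $w$, we write $d_w$ and $\ell_w$ for the distance and length given by $w\,ds_0$.

**Proposition 3.7.** *Let $X$ be an equilateral surface which is homeomorphic to a plane domain and has at most $b$ triangles at each vertex. Let $w>0$ be continuous with $w(x_0)=1$, and suppose that:*

1. *$w(x)\le b\,w(y)$ whenever $d_0(x,y)\le1$;*
2. *$\int_Bw^2\,dA_0\le br^2$ for every $d_w$-ball $B$ of radius $r$;*
3. *each $x$ is joined to $x_0$ by a curve $\gamma$ with $\ell_w(\gamma[x,z])\le b\,w(z)$ for all $z\in\gamma$.*

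*Then $(X,d_w)$ is $L(b)$-bi-Lipschitz equivalent to a John domain in $\mathbb S^2$.*

*Proof.* *Step 1: a spanning tree.* Let $w_T$ be the value of $w$ at the barycenter of a triangle $T$, and let $T_0$ be a triangle containing $x_0$. Define $V(T)$ as the infimum of $\sum1/w_{T'}$ over chains of triangles from $T$ to $T_0$ in which consecutive triangles share an edge. Both ends of the chain are counted.

Take the curve in (3) from the barycenter of $T$, parametrized by $w$-length $t$. By (1) and (3), $w\gtrsim w_T+t$ along it. A subcurve of flat length at most one meets boundedly many triangles, and these can be chained through common edges. Hence
$$\frac1{w_T}\le V(T)\lesssim\frac1{w_T}+\int_0^\infty\frac{dt}{(w_T+t)^2}=\frac2{w_T}.$$

For $T\ne T_0$, choose as its parent a neighbor $T'$ with $V(T)=1/w_T+V(T')$. Then $V(T')\le\theta V(T)$ for some $\theta=\theta(b)<1$. Since $V\ge1/w_{T_0}$, the parents define a spanning tree rooted at $T_0$. If $T^{(j)}$ is the $j$th ancestor of $T$, then

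$$w_T\lesssim\theta^j\,w_{T^{(j)}}. \tag{3.7}$$

*Step 2: the cactus.* Fix a finite subtree containing $T_0$. Gluing its triangles along the edges between parents and children gives a closed disk $\Pi$, all of whose vertices lie on $\partial\Pi$. Gluing also all other edges shared by two of these triangles gives a compact surface $\Sigma$ with boundary.

Give $\Sigma$ the length metric $d_\Sigma$ of $w\,ds_0$. The natural map $\Sigma\to X$ is $1$-Lipschitz and embeds the interior of $\Sigma$. So $\Sigma$ has genus zero and inherits (2). We shall embed $\Sigma$ with constants independent of the subtree.

Cap the boundary circles of $\Sigma$ by disks to obtain a sphere. Let $Q$ be the interior of $\Pi$, and let $K\subset\Sigma$ be the image of $\partial\Pi$. The faces of the connected graph $K$ are $Q$ and the caps, and every edge of $K$ borders $Q$. Therefore the side of a cycle not containing $Q$ contains no edge, and is a cap. The cycles are thus the boundary circles of $\Sigma$, and $K$ is a cactus.

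*Step 3: $Q$ is a John disk.* The surface $Q$ is flat and simply connected. It has a developing map into $\mathbb C$ which omits the vertices of the triangular lattice. So there is a conformal map $\varphi:\mathbb D\to Q$, and it extends to a homeomorphism onto $\Pi$. Let $e(x)\le1$ be the flat distance from $x$ to $\partial\Pi$. We claim that

$$|\varphi'(z)|(1-|z|)\approx e(\varphi(z)). \tag{3.8}$$

By precomposing with an automorphism of $\mathbb D$, it suffices to prove this at $z=0$. Put $x=\varphi(0)$ and $R=|\varphi'(0)|$. The Schwarz lemma gives $R\ge e(x)$. Since the developed map omits a lattice, Landau's theorem gives $R\lesssim1$.

For $1/2<t<1$, the curve $\varphi(\{|z|=t\})$ meets a shortest segment from $x$ to $\partial\Pi$. By Cauchy's estimate for the developed map, it also contains a point at flat distance at least $R/2$ from $x$. These curves have modulus $(\log2)/2\pi$, and flat balls of radius $r\lesssim1$ have area $\lesssim r^2$. So (F5) gives $R\lesssim e(x)$, which proves (3.8).

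Now let $\varphi(0)$ be the barycenter of $T_0$, and regard $\varphi$ as a map into $\Sigma$. By (1), $\operatorname{dist}_\Sigma(x,K)\approx w(x)e(x)$. So the first two hypotheses of Lemma 3.6 hold.

For the third, go straight from $x\in Q$ to the barycenter of a triangle containing $x$. Then go through the barycenters of its ancestors. On the first segment, $e$ is at least a fixed multiple of the flat distance traveled. Afterwards $e\approx1$, and (3.7) bounds the length traveled by a geometric series. So Lemma 3.6 applies. In particular, $\operatorname{diam}K\approx\operatorname{diam}\Sigma\approx\delta(0)\approx1$.

*Step 4: the geometry of $K$.* Let $y\in\Sigma$ and $r\le\operatorname{diam}\Sigma$. Follow the image of a radius inward from $y$ for length $r/2$, or until $\varphi(0)$ is reached. By (3.5), we arrive at a point where $\delta\gtrsim r$. Thus $B(y,r)\setminus K$ contains a ball of radius $\approx r$ and area $\approx r^2$. So $\Sigma$ is Ahlfors $2$-regular and $K$ is porous. By (F3), $(K,d_\Sigma)$ is $(A,q)$-homogeneous with $q<2$.

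Next, join $x,y\in K$ by a simple polygonal path in $\Sigma$ of length at most $2d_\Sigma(x,y)$. Its intersection with $Q$ consists of finitely many crosscuts $\beta$. The ends of $\varphi^{-1}(\beta)$ divide $\partial\mathbb D$ into two arcs. For one of them, say $I$, every radius ending in the interior of $I$ meets $\varphi^{-1}(\beta)$.

At the meeting point $\delta\le\ell_w(\beta)$. By (3.5), $\varphi(I)$ lies within distance $C\ell_w(\beta)$ of $\beta$. Replacing each $\beta$ by $\varphi(I)$ gives a continuum in $K$ containing $x,y$, of diameter $\lesssim d_\Sigma(x,y)$. Hence $K$ has bounded turning.

*Step 5: the embedding of $\Sigma$.* Let $G$ be given by Theorem 3.1, normalized so that $G(K)\subset\overline{\mathbb D}$. Put $\Omega=G(Q)$.

The complement of $\Omega$ consists of $G(K)$ and the holes, and it has bounded turning. Indeed, given two of its points, follow the segment between them from each end until it meets $G(K)$. Then use the bounded turning of $G(K)$. By (F2), $\Omega$ is John.

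Let $\psi:\mathbb D\to\Omega$ be conformal with $\psi(0)=\infty$. It extends continuously to $\overline{\mathbb D}$, since $\partial\Omega=G(K)$ is locally connected. By the Koebe theorem, Lemma 3.6 applies to $\psi$ with $Y=\mathbb S^2$. Denote the corresponding distance function by $\delta'$.

The map $G$ identifies the polygon $\Pi$ with the prime end compactification of $\Omega$. So there is a homeomorphism $h$ of $\partial\mathbb D$ with $\psi\circ h=G\circ\varphi$. Since $G$ is bi-Lipschitz on $K$, (3.6) gives

$$\delta'(z_{h(I)})\approx\delta(z_I)\quad\text{for every arc } I. \tag{3.9}$$

Let $I,J$ be adjacent arcs of equal length. Then $\delta(z_I)\approx\delta(z_{I\cup J})$. By (3.9) and (3.4),
$$1\approx\frac{\delta'(z_{h(I)})}{\delta'(z_{h(I\cup J)})}\lesssim\Big(\frac{|h(I)|}{|h(I\cup J)|}\Big)^\alpha .$$
The same holds for $J$. Hence $h$ is quasisymmetric. Let $H$ be its extension from (F4). By (3.9), $\delta'\circ H\approx\delta$.

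Define
$$f=\psi\circ H\circ\varphi^{-1}\ \text{ on } Q,\qquad f=G\ \text{ on } K.$$
This is a homeomorphism of $\Sigma$ onto $\overline\Omega$. The length elements of $Q$ and $\Omega$ are comparable to the hyperbolic one multiplied by $\delta$ and $\delta'$, respectively. So $f$ distorts lengths in $Q$ by a bounded factor.

Given $x,y\in\Sigma$, cut a shortest path between them at its first and last points in $K$, if there are any. Use the length estimate on the two outer parts, and the bi-Lipschitz property of $G|K$ for the two cut points. This shows that $f$ is Lipschitz.

Apply the same argument to a spherical geodesic from $f(x)$ to $f(y)$, cut at its first and last points in $G(K)$. Its outer parts lie in $\Omega$, so $f^{-1}$ is Lipschitz. All constants depend only on $b$.

*Step 6: passage to the limit.* Exhaust the spanning tree by finite subtrees, and let $f_j:\Sigma_j\to\mathbb S^2$ be the resulting embeddings. Every compact subset of $X$ lies in the interior of $\Sigma_j$ for large $j$. So $d_{\Sigma_j}\to d_w$ pointwise. By the Arzelà–Ascoli theorem, a subsequence of $f_j$ converges to a bi-Lipschitz embedding $f:(X,d_w)\to\mathbb S^2$.

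The image is open, by invariance of domain. By (1), a closed $d_w$-ball about $x$ of radius $\approx w(x)$ is compact. Hence $\operatorname{dist}(f(x),\partial f(X))\gtrsim w(x)$, and (3) shows that $f(X)$ is John. $\square$

**Proof of Theorem 1.2.** A bi-Lipschitz homeomorphism extends to the completions. It is therefore bi-Lipschitz for the quasihyperbolic metrics too. Proper subdomains of $\mathbb S^2$ satisfy (1)–(3), so these conditions are necessary.

Conversely, identify $X$ with the equilateral surface in Definition 1.1, and put $w(x)=d(x)$. Then $ds\approx w\,ds_0$. Since $X$ is a length space, $d\approx d_w$, and consequently $\mathcal H^2\approx w^2dA_0$. The function $\log w$ is $1$-Lipschitz for $k$, and $1/(2a)\le w(x_0)\le1$. Proposition 3.7 now applies to $w/w(x_0)$. $\square$

**Proof of Theorem 1.3.** Scale $D$ to have inner diameter $1$. Passing to the inner metric changes neither $d(x)$ nor $k$, and inner balls lie in Euclidean balls of the same radius. So Theorem 1.2 applies with an absolute constant $b$. It suffices to show that the embedding omits a spherical disk of radius $\gtrsim1$. Stereographic projection from the center of this disk is then bi-Lipschitz on the image.

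Map the boundary circles of $\Sigma_j$ into $D$. Their winding numbers about the barycenter of $T_0$ have sum $\pm1$, and they stay at distance $\gtrsim1$ from this point. So one of these circles, say $Z$, has diameter $\gtrsim1$ in $\Sigma_j$.

Every arc in the cactus between two points of $Z$ lies in $Z$. Hence $f_j(Z)$ is a Jordan curve of bounded turning. By (F6), the hole which it bounds contains a disk of radius $\gtrsim1$, and $f_j(\Sigma_j)$ omits this disk. After passing to a subsequence, the disks converge. The limit map omits a disk of comparable radius. $\square$

**Remark 3.8.** The slit domains of Merenkov [21] show that $L$ must depend on $a$. Start with the open unit square. For each dyadic square of generation less than $j$, remove the centered vertical segment whose length is half the side. The inner metric of the resulting domain satisfies (1)–(3) of Theorem 1.2, uniformly in $j$.

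An $L$-bi-Lipschitz embedding in $\mathbb S^2$ opens a slit of length $t$ to a quasicircle. By (F6), this bounds a hole of area at least $c(L)t^2$. The holes are disjoint, and $\sum t^2=j/4$. Hence $L\to\infty$ as $j\to\infty$.

## 4. Proofs of Corollaries 1.4 and 1.5

### 4.1. Proof of Corollary 1.4.

Let $D$ be Gromov hyperbolic and John, and let $\Omega$ be its image under the map of Theorem 1.3. Then $\Omega$ is John. It is quasiconvex, being bi-Lipschitz equivalent to a length space. It is Gromov hyperbolic, because the two quasihyperbolic metrics are bi-Lipschitz equivalent.

By [25, Theorem 1.3], quasihyperbolic geodesics in a Gromov hyperbolic John space are double cone arcs. By [1], they have the least length, up to a constant factor, among curves in a bounded Gromov hyperbolic Euclidean domain with the same endpoints. Together with quasiconvexity, this shows that $\Omega$ is uniform.

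Conversely, a bounded uniform domain is John, and it is Gromov hyperbolic by [3, Theorem 3.6]. Both properties are bi-Lipschitz invariant, and neither changes on passing to the inner metric. $\square$

### 4.2. Proof of Corollary 1.5.

Triangulate $D$ as in Section 2 and put $w(x)=\rho(x)d(x)$. Then $\rho|dz|\approx w\,ds_0$. After normalization, the three conditions on $\rho$ give the hypotheses of Proposition 3.7. We obtain a bi-Lipschitz map $f$ of $(D,d_\rho)$ onto a quasiconvex John domain. Composing with a reflection if necessary, $f$ is quasiconformal, and its Jacobian is comparable to $\rho^2$.

By the measurable Riemann mapping theorem, there is a quasiconformal self-map $F$ of $\mathbb S^2$ such that $F\circ f$ is conformal. The map $F$ is quasisymmetric. So it preserves bounded turning and the John property [23].

Conversely, let $\phi$ map $D$ conformally onto a John domain $\Omega\subset\mathbb S^2$, and let $\rho$ be its spherical derivative. The domain $\Omega$ omits at least two points, since $D$ is conformally equivalent to neither the plane nor the sphere. The Koebe theorems give the Harnack inequality for $\rho$ and
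$$\rho(z)d(z)\approx\operatorname{dist}(\phi(z),\partial\Omega),$$
with constants depending on $\Omega$. The cone condition follows from that of $\Omega$. The area bound holds because $\phi$ maps $d_\rho$-balls injectively into spherical balls of the same radius. Thus $\rho$ is a John density. $\square$
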